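\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Discrete $Z^{\gamma}$ with complex exponent: immersion, embeddedness and Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete conformal map $Z^\gamma$ is known to be embedded for real $0<\gamma<2$ and immersed for $\Re\gamma=1$. All complex exponents with either property are determined. The map is an immersion exactly for $0<\Re\gamma<2$. In this strip its embeddedness is decided by one explicit boundary polygon and one edge. The proof uses an invariant region for a Painlev\'e flow. It also gives an elementary derivation of the Bobenko--Its asymptotics, valid in the whole strip.
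\end{abstract}

\section{Introduction}

Circle patterns have served as discrete models of conformal maps since Rodin and Sullivan \cite{RS} proved Thurston's conjecture on approximating the Riemann mapping. Schramm's orthogonal patterns \cite{S} are tied to integrable systems through the cross-ratio equation of Bobenko and Pinkall \cite{BP}. One of the few explicit examples in this theory is the power function $Z^\gamma$ introduced by Bobenko \cite{B}.

For real $0<\gamma<2$ this map is well understood. Agafonov and Bobenko \cite{AB} proved that it is an immersion, and Agafonov \cite{A1} proved that it is embedded. Embeddedness was later extended to other intersection angles \cite{A2} and to quasicrystallic combinatorics \cite{Bu}, always with real exponent. The behaviour at infinity was found along diagonals in \cite{A3}, and in full by Bobenko and Its \cite{BI}, who used the Riemann--Hilbert method.

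Much less is known for complex $\gamma$, when the smooth map $z^\gamma$ takes the quadrant to a spiral domain. Ando, Hay, Kajiwara and Masuda \cite{AHKM} expressed $Z^\gamma$ through hypergeometric $\tau$ functions and proved that it is an immersion on the line $\Re\gamma=1$, where it again gives a pattern of Schramm type. They did not expect such properties for general complex exponents. Here we find all exponents for which $Z^\gamma$ is immersed, and all for which it is embedded.

For a map $f:\mathbb Z_+^2\to\mathbb C$, where $\mathbb Z_+^2=\{(n,m):n,m\ge0\}$, denote the edges by
$$u_{n,m}=f_{n+1,m}-f_{n,m},\qquad v_{n,m}=f_{n,m+1}-f_{n,m}.$$
The quadrilateral $(n,m)$ is $(f_{n,m},f_{n+1,m},f_{n+1,m+1},f_{n,m+1})$.

\begin{definition}
The map $Z^\gamma$ is the solution of the cross-ratio equation
\begin{equation}\label{cr}
u_{n,m}u_{n,m+1}=-v_{n,m}v_{n+1,m}
\end{equation}
and of the constraint
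\begin{equation}\label{con}
\gamma f_{n,m}=2n\frac{u_{n,m}u_{n-1,m}}{u_{n,m}+u_{n-1,m}}+2m\frac{v_{n,m}v_{n,m-1}}{v_{n,m}+v_{n,m-1}}
\end{equation}
with $f_{0,0}=0$, $f_{1,0}=1$, $f_{0,1}=e^{i\pi\gamma/2}$.
\end{definition}

A quadrilateral is \emph{non-degenerate} if its vertices are distinct and not collinear. By (\ref{cr}) they then lie on a circle in cyclic order, so the quadrilateral is convex.

\begin{definition}
A solution of (\ref{cr}) on $\mathbb Z_+^2$ with finite values and non-degenerate quadrilaterals is an immersion if adjacent quadrilaterals have disjoint interiors. It is embedded if any two quadrilaterals have disjoint interiors.
\end{definition}

Since $Z^{\bar\gamma}_{n,m}=e^{i\pi\bar\gamma/2}\,\overline{Z^\gamma_{m,n}}$, it suffices to decide embeddedness for $\Im\gamma\ge0$.

\begin{theorem}\label{main}
Let $\gamma\in\mathbb C$.
\begin{itemize}
\item[(a)] $Z^\gamma$ is an immersion if and only if $0<\Re\gamma<2$.
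\item[(b)] Let $0<\Re\gamma<2$ and $\Im\gamma\ge0$. Then $Z^\gamma$ is embedded if and only if the polygonal line with vertices
$$e^{i\pi\gamma/2}\prod_{k=1}^{l}\frac{2k+\gamma}{2k-\gamma},\qquad l=0,1,2,\dots,$$
does not meet the open interval $(0,1)$. Only its first crossing of the positive real axis needs to be examined.
\item[(c)] Let $0<\Re\gamma<2$. Then $Z^\gamma$ is embedded if $|\gamma-\frac54|\le\frac54$, and it is not embedded if $|\gamma-2|\ge2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{asym}
For $0<\Re\gamma<2$ and $n^2+m^2\to\infty$,
\begin{equation}\label{as}
Z^\gamma_{n,m}=\frac{\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)}\Big(\frac{n+im}{2}\Big)^{\gamma}\Big(1+O\Big(\frac1{n^2+m^2}\Big)\Big).
\end{equation}
\end{theorem}

Theorem \ref{main} contains the main theorem of \cite{A1} and the immersion property for $\Re\gamma=1$ from \cite{AHKM}. For real $\gamma$, Theorem \ref{asym} is the theorem of \cite{BI}. None of these results is used in the proofs.

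For complex $\gamma$ the quadrilaterals are in general not kites, so the radius function on which \cite{AB,A1} rely is not available. In Section 2 embeddedness is reduced to an inequality for the boundary polygon, assuming immersion and (\ref{as}). In Section 3 we deform the cross-ratio from $1$ to $-1$ and show that the resulting Painlev\'e flow cannot leave a certain sector. This gives the immersion property. In Section 4 a contraction estimate for a discrete Painlev\'e system gives (\ref{as}) and excludes all exponents outside the strip.

\section{Boundary polygons and $Z^\gamma$}

For $\gamma\in2\mathbb Z$ the first quadrilateral is degenerate, so let $\gamma\notin2\mathbb Z$. Put
$$s=\gamma/2=a+ib,\qquad \kappa=\gamma-1,\qquad
\kappa_k=\begin{cases}\kappa,&k\text{ odd},\\0,&k\text{ even}.\end{cases}$$
For the initial data $f_{0,0}=0$, $f_{1,0}=1$, $f_{0,1}=w$, the constraint gives $f_{n,0}=F_n$ and $f_{0,m}=wF_m$, where $F_0=0$ and
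\begin{equation}\label{axis}
F_{2l+1}=\prod_{k=1}^l\frac{k+s}{k-s},\qquad F_{2l}=\frac{lF_{2l-1}}{l-s},\qquad
\frac{F_{k+1}-F_k}{F_k-F_{k-1}}=\frac{k+\kappa_k}{k-\kappa_k}.
\end{equation}

Call a solution of (\ref{cr}) \emph{positive} if all its quadrilaterals are non-degenerate and positively oriented. Two convex quadrilaterals with a common edge have disjoint interiors exactly when they lie on opposite sides of it. Also, four angles in $(0,\pi)$ that close up at a vertex add up to $2\pi$. Hence $f$ is an immersion if and only if $f$ or $\bar f$ is positive.

\begin{theorem}\label{geom}
Let $0<a<1$ and $b\ge0$. If $Z^\gamma$ is positive and satisfies (\ref{as}), then statements (b) and (c) of Theorem \ref{main} hold for this $\gamma$.
\end{theorem}

We keep these hypotheses until the end of the section, so $w=e^{i\pi s}$. Let $L$ be the polygonal line through the points $F_n$. It consists of $[0,1]$ and the sides
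$$z=F_{2k}(1+st/k),\qquad -1\le t\le1,\quad k=1,2,\dots$$
Write $\lambda=\log z$, $\lambda/s=\xi+i\eta$ and $\omega=\Im\lambda$. Let $\Lambda$ be the lift of $L\setminus\{0\}$ to the $\lambda$-plane that begins with the negative real axis. On the $k$th side
\begin{equation}\label{diff}
d\xi=\frac{(k+at)\,dt}{|k+st|^2},\qquad d\eta=-\frac{bt\,dt}{|k+st|^2},\qquad d\omega=\frac{kb\,dt}{|k+st|^2}.
\end{equation}
Thus $\Lambda$ is a graph $\eta=g(\xi)$, $\xi\in\mathbb R$, with $g(\xi)=-b\xi/a$ for $\xi\le0$. Let $E$ be the open region above it.

\begin{lemma}\label{wind}
$Z^\gamma$ is embedded if and only if $E+i\pi(2-s)\subset E$.
\end{lemma}

\pf Let $S=\{g(\xi)<\eta<g(\xi)+\pi\}$ be the region between $\Lambda$ and $\Lambda+i\pi s$. Fix a point $z$ lying on no edge. The number of quadrilaterals with $n,m<R$ that contain $z$ is the winding number about $z$ of the image of $\partial[0,R]^2$. Round off the corner of this curve at $0$ by a small circular arc of angle $\pi a$.

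By (\ref{as}), the outer part of the curve, from $f_{R,0}$ to $f_{0,R}$, tends to infinity with $R$, and $\lambda$ increases along it by $i\pi s+o(1)$. Since $f_{0,R}=wf_{R,0}$, the increment is exactly $i\pi s$ for large $R$. So the curve lifts to a closed curve, made of long pieces of $\Lambda$ and $\Lambda+i\pi s$ joined far to the left and far to the right. By the argument principle for $e^\lambda-z$, the number of quadrilaterals containing $z$ equals the number of values of $\log z$ in $S$. Hence $Z^\gamma$ is embedded if and only if the sets $S+2\pi ik$, $k\in\mathbb Z$, are pairwise disjoint.

The sets $S$ and $S+2\pi i$ are disjoint if and only if the continuous function
$$g(\xi-2\pi b/|s|^2)+2\pi a/|s|^2-g(\xi)$$
omits the interval $(-\pi,\pi)$. This function is positive for $\xi\le0$, so the condition says that it is everywhere at least $\pi$. Equivalently, $E+2\pi i\subset E+i\pi s$. In that case each translate of $S$ lies above the preceding one, and all are disjoint. \qed

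If $b=0$, then $g=0$ and the condition of Lemma \ref{wind} holds. The polygon in (b) lies on the ray $\arg z=\pi a$, so Theorem \ref{geom} is true in this case.

Now let $b>0$. Along the sides $\omega$ increases from $0$ to $\infty$, so $\eta=h(\omega)$ there, and $E=\{\omega>0,\ \eta>h(\omega)\}$. Put
$$\Delta=\pi(2-a),\qquad \ell=2\pi a/|s|^2-\pi .$$
Translation by $i\pi(2-s)$ adds $(\Delta,\ell)$ to $(\omega,\eta)$. Therefore $Z^\gamma$ is embedded if and only if
\begin{equation}\label{crit}
h(\omega+\Delta)-h(\omega)\le\ell\qquad\text{for all }\omega\ge0 .
\end{equation}

Let the $k$th side correspond to $[\omega_{k-1},\omega_k]$, with $\omega_0=0$ and $h(0)=0$. By (\ref{diff}), $h'=-t/k$ on this side. So $h$ is concave there, first rising by $U_k$ and then falling by $V_k$, where
$$U_k=b\int_0^1\frac{t\,dt}{|k-st|^2},\qquad V_k=b\int_0^1\frac{t\,dt}{|k+st|^2}.$$
Since $0<a<1$, the numbers $U_k$ decrease and $U_{k+2}\le V_k<U_k$. Hence $h(\omega)>0$ for $\omega>0$, and by telescoping
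\begin{equation}\label{tel}
h(\omega_{K-1})\le h(\omega)\le h(\omega_{K-1})+U_K+U_{K+1}\qquad(\omega\ge\omega_{K-1},\ K\ge1).
\end{equation}
The next lemma shows that $\omega=0$ is the worst case in (\ref{crit}).

\begin{lemma}\label{sub}
If $|s-1|\le1$, then $h(\omega+\Delta)\le h(\omega)+h(\Delta)$ for all $\omega\ge0$.
\end{lemma}

\pf We have $b\le1$, $|s|^2\le2a$ and $|s|^2\le1+b^2$. Since $\omega_k-\omega_{k-1}=\arg(k^2-|s|^2+2ikb)$, it follows that $\cot\omega_1\ge-\frac12$ and $\cot(\omega_2-\omega_1)\ge\frac12$. Thus $\omega_2\le\pi<\Delta$, and the index $K$ with $\omega_{K-1}\le\Delta<\omega_K$ is at least $3$.

We claim that
\begin{equation}\label{key}
U_K+U_{K+1}\le h(\omega_1).
\end{equation}
For $0\le t\le1$ we have $|1-st|\le1$ and $|1+st|^2\le1+4a$. Hence
$$h(\omega_1)=4ab\int_0^1\frac{t^2\,dt}{|1-s^2t^2|^2}\ge\frac{4ab}{3(1+4a)},\qquad\text{while}\qquad U_k\le\frac{b}{2(k-a)^2}.$$
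If $a\ge\frac13$, then $U_K+U_{K+1}\le\frac b8+\frac b{18}<\frac{4b}{21}\le h(\omega_1)$. If $a<\frac13$, then (\ref{diff}) gives $\omega_k-\omega_{k-1}\le2kb/(k^2-a^2)\le9b/(4k)$, and so
$$\frac{5\pi}3<\omega_K\le\frac{9b}4\sum_{k=1}^K\frac1k\le\frac{9b}4(K-a).$$
Thus $b(K-a)>2$, and $U_K+U_{K+1}<b^3/4\le ab/2\le h(\omega_1)$. This proves (\ref{key}).

Let $\omega^*$ be the point of the first side with $t=-1/K$. We have $h'\ge1/K$ on $[0,\omega^*]$ and $h'\le1/K$ on $[\Delta,\infty)$, which proves the lemma for $\omega\le\omega^*$. Next, $h(\omega^*)=U_1-U_K\ge U_1-V_1=h(\omega_1)$. By concavity and (\ref{tel}), $h(\omega)\ge h(\omega_1)$ for all $\omega\ge\omega^*$. For such $\omega$, (\ref{tel}) and (\ref{key}) give
$$h(\omega+\Delta)\le h(\Delta)+U_K+U_{K+1}\le h(\Delta)+h(\omega).$$
\qed

\noindent{\it Proof of Theorem \ref{geom}:} It remains to treat $b>0$. The polygon in (b) is $wL$ without its first edge, and the argument increases strictly along it. If it meets $(0,1)$, it enters the interior of the first quadrilateral, and $Z^\gamma$ is not embedded.

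The first crossing of the positive real axis comes from the point $\lambda\in\Lambda$ with $\omega=\Delta$. The logarithm of the crossing point is the real number $\lambda-i\pi(2-s)$, whose $\eta$-coordinate is $h(\Delta)-\ell$. So this crossing avoids $(0,1)$ if and only if
\begin{equation}\label{one}
h(\Delta)\le\ell .
\end{equation}
Inequality (\ref{one}) forces $\ell>0$, that is, $|s-1|<1$. Lemma \ref{sub} then gives (\ref{crit}). This proves (b) and the second half of (c).

For the first half of (c), let $|s|^2\le\frac54a$. Then $|k-s|\le k$, so
$$|s|^2U_k=|s|^2\Im\Big(\frac1s\log\frac k{k-s}\Big)\le a\arg\frac1{k-s}.$$
The last argument is at most $\pi/2$ for $k=1$ and at most $\pi/4$ for $k=2$. By (\ref{tel}),
$$h(\Delta)\le U_1+U_2\le\frac{3\pi a}{4|s|^2}\le\ell .$$
\qed

\section{$Z^\gamma$ and Painlev\'e equations}

Keep the values $f_{n,0}=F_n$, $f_{0,m}=wF_m$, and replace (\ref{cr}) by
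\begin{equation}\label{crq}
u_{n,m}u_{n,m+1}=q\,v_{n,m}v_{n+1,m},\qquad q=e^{-2i\theta}.
\end{equation}
For real $\gamma$ and $w=e^{i\gamma\theta}$ this is the family studied in \cite{A2}. We omit the subscript $(n,m)$ where possible. Call $f$ \emph{regular} if none of $u$, $v$, $u-v$, $u-qv$, $u+u_{n-1,m}$, $v+v_{n,m-1}$ vanishes. Positive solutions of (\ref{cr}) are regular. Put
$$y=\frac vu=e^{i\theta}Q,\quad Q=e^{i\varphi},\qquad
A=n\,\frac{u-u_{n-1,m}}{u+u_{n-1,m}},\quad B=m\,\frac{v-v_{n,m-1}}{v+v_{n,m-1}},$$
with $A=0$ for $n=0$ and $B=0$ for $m=0$. The two terms on the right of (\ref{con}) are $X=u(n-A)$ and $Y=v(m-B)$. Equation (\ref{crq}) gives
\begin{equation}\label{edges}
\frac{v_{n+1,m}}u=\frac{y-1}{1-qy},\qquad u_{n,m+1}=qy\,v_{n+1,m}.
\end{equation}

The relation for $A+B$ and the flow in the next proposition come from the similarity reduction of (\ref{crq}) to the sixth Painlev\'e equation \cite{NRGO,NHJ,AHKM}. We derive them in the form needed here.

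\begin{proposition}\label{alg}
A regular solution satisfies (\ref{con}), the relation $A+B=\kappa_{n+m}$, and
\begin{equation}\label{AB}
\begin{aligned}
A_{n,m+1}\sin\theta&=n\sin\varphi-i(\cos\varphi-\cos\theta)A,\\
B_{n+1,m}\sin\theta&=m\sin\varphi+i(\cos\varphi-\cos\theta)B,\\
B_{n,m+1}\sin\theta&=(m+1)\sin\varphi+i(\cos\varphi-\cos\theta)B_{n+1,m+1}.
\end{aligned}
\end{equation}
If $w=e^{i\gamma\theta}$, then
\begin{equation}\label{flow}
\sin\theta\,\frac{d\varphi}{d\theta}=\kappa_{n+m+1}\sin\theta-(n+m)\sin\varphi+i(\cos\varphi-\cos\theta)(A-B).
\end{equation}
\end{proposition}

\pf Let a hat denote the shift $m\to m+1$, and let $u_-=u_{n-1,m}$. Equation (\ref{crq}) reads $(u-qv)(\hat u+qv)=C$ with $C=q(1-q)v^2$. For the left neighbour it is the same equation with $(-u_-,-\hat u_-)$ in place of $(u,\hat u)$. Together they give
$$\frac{C}{\hat u+\hat u_-}=(u-qv)-\frac{(u-qv)^2}{u+u_-}.$$
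Since $n+A=2nu/(u+u_-)$, this becomes
\begin{equation}\label{hatA}
n+\hat A=\frac{y-1}{(1-q)y}\big(2n-(1-qy)(n+A)\big),
\end{equation}
which is the first line of (\ref{AB}). Divided by $n$, it is a relation between two adjacent quadrilaterals only. Exchanging the lattice directions changes the signs of $\theta$ and $\varphi$ and gives the second line. A half-turn of the lattice changes the signs of $\varphi$ and $B/m$ and gives the third.

The definition of $X$, and (\ref{hatA}) with (\ref{edges}), give respectively
\begin{equation}\label{dX}
X_{n+1,m}-X=u(1+A+A_{n+1,m}),\qquad X_{n,m+1}-X=v(A+A_{n,m+1}).
\end{equation}
The symmetric formulas hold for $Y$. For a lattice function $\psi$, let $T\psi$ be the derivative of the logarithm of the cross-ratio of $f+\varepsilon\psi$ at $\varepsilon=0$. Then $Tf=0$, and (\ref{dX}) gives $TX=2$, $TY=-2$. If $T\psi=0$ and $\psi$ vanishes on both axes, then $\psi=0$, because the coefficient of $\psi_{n+1,m+1}$ in $T\psi$ is non-zero when $u\ne v$.

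Taking $\psi=X+Y-\gamma f$ proves (\ref{con}). By (\ref{dX}), the values of $A+B$ at the two ends of any edge then add up to $\kappa$, so $A+B=\kappa_{n+m}$. For $w=e^{i\gamma\theta}$, taking $\psi=\partial_\theta f-iY$ gives $\partial_\theta f=iY$. Hence
$$d\varphi/d\theta=B_{n,m+1}-B_{n+1,m}=\kappa_{n+m+1}-A_{n,m+1}-B_{n+1,m},$$
and (\ref{AB}) gives (\ref{flow}). \qed

Call a vertex or a quadrilateral even or odd according to the parity of $n+m$. At an even vertex put $B=-A=iP$. Then $P=0$ on the axes. For $n,m\ge1$, formula (\ref{edges}) applied to the quadrilateral $(n-1,m-1)$ gives
\begin{equation}\label{QQ}
Q_{n,m}Q_{n-1,m-1}=\Omega(P_{n,m}),\qquad \Omega(P)=\frac{(n+iP)(m+iP)}{(n-iP)(m-iP)}.
\end{equation}
For $\theta=\pi/2$, (\ref{AB}) and the relation for $A+B$ give
\begin{align}
(P_{n,m}+P_{n+1,m+1})\cos\varphi&=(n+m+1)\sin\varphi-\kappa &&(n+m\text{ even}),\label{PP}\\
P_{n,m+1}+P_{n+1,m}&=\kappa\cos\varphi+i(n-m)\sin\varphi &&(n+m\text{ odd}).\label{anti}
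\end{align}
On each even diagonal $n-m=\mathrm{const}$, equations (\ref{QQ}) and (\ref{PP}) form a closed system of discrete Painlev\'e type.

For $n,m\ge1$ let $\alpha=2\arctan(P/n)$ and $\beta=2\arctan(P/m)$ be the principal branches. They are defined off the cuts $\{i\tau:\tau\in\mathbb R,\ |\tau|\ge\min(n,m)\}$, and $\Omega=e^{i(\alpha+\beta)}$. Let $D$ be the disc $|P|<\sqrt{nm}$ with these cuts removed. Put $G_\pm=\frac{n+m}2\pm iP$.

\begin{lemma}\label{slit}
\begin{itemize}
\item[(i)] $\Re\alpha$ and $\Re\beta$ have the sign of $\Re P$.
\item[(ii)] $\Omega(\partial D)=[-\infty,0]$, and $\alpha+\beta$ maps $D$ conformally onto the strip $|\Re z|<\pi$.
\item[(iii)] In $D$ one has $\Re G_\pm>0$ and $|\arg G_\pm|\le\frac12|\Re(\alpha+\beta)|$.
\end{itemize}
\end{lemma}

\pf Statement (i) is a property of $\arctan$. The function $\Omega$ has degree two and $\Omega(-nm/P)=\Omega(P)$. So it maps the disc bijectively onto the complement of the image of its boundary circle. On that circle
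$$\Omega=\frac{2\Im P-n-m}{2\Im P+n+m}\in[-\infty,0],$$
and the parts of the cuts inside the disc are mapped onto the rest of $[-\infty,0]$. This gives (ii).

In (iii), $\Re G_\pm>0$ because $\sqrt{nm}\le\frac{n+m}2$. If $\Re P=0$, then $\arg G_\pm=0$. Otherwise we may assume $\Re P>0$. Then $\Re(\alpha+\beta)$ is the sum of the four positive numbers $\pm\arg(n\pm iP)$, $\pm\arg(m\pm iP)$. Moreover,
$$\arg(n+iP)+\arg(m+iP)=\arg\big(G_+^2-\tfrac14(n-m)^2\big)\ge2\arg G_+>0,$$
and $G_-$ is treated in the same way. \qed

For $\theta=\pi/2$, the ratios of the two edges leaving the successive corners of a quadrilateral are
\begin{equation}\label{corners}
\frac vu=y,\qquad-\frac{u}{v_{n+1,m}}=\frac{1+y}{1-y},\qquad\frac{v_{n+1,m}}{u_{n,m+1}}=-\frac1y,\qquad-\frac{u_{n,m+1}}v=\frac{y-1}{y+1}.
\end{equation}
If one of them lies in the upper half-plane, then all do. This happens exactly when the quadrilateral is non-degenerate and positively oriented. At an even vertex $(n,m)$, the corner ratios of the quadrilaterals $(n,m)$, $(n-1,m)$, $(n-1,m-1)$, $(n,m-1)$ are
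\begin{equation}\label{star}
iQ,\qquad\frac iQ\,\frac{n+iP}{n-iP},\qquad\frac i{Q_{n-1,m-1}},\qquad\frac iQ\,\frac{m+iP}{m-iP}.
\end{equation}

\begin{theorem}\label{pos}
If $0<\Re\gamma<2$, then $Z^\gamma$ exists on all of $\mathbb Z^2_+$ and is positive.
\end{theorem}

\pf At $\theta=\pi/2$ all quantities are meromorphic in $\gamma$, and $Z^1_{n,m}=n+im$ is regular. So $Z^\gamma$ is regular for $\gamma$ outside a countable set. Fix such a $\gamma$ with $|\Re\kappa|<1$, and take $w=e^{i\gamma\theta}$. All quantities are then meromorphic in $\theta$, and Proposition \ref{alg} holds identically in $\theta$.

\smallskip
{\it Step 1: the limit $\theta\to0$.} We claim that
\begin{equation}\label{zero}
f_{n,m}\to F_{n+m},\qquad \varphi_{n,m}=\frac{\kappa_{n+m+1}}{n+m+1}\,\theta+O(\theta^2).
\end{equation}
The first relation holds on the axes. Suppose it holds for $n+m\le k+1$, and let $n+m=k$. Then $A$ and $B$ stay bounded and $Q\to1$, so $\varphi=c\theta+O(\theta^2)$ for some $c$. Equation (\ref{flow}) gives $c=\kappa_{k+1}-kc$, as claimed. By (\ref{edges}), $v_{n+1,m}/u\to(1+c)/(1-c)$, and (\ref{axis}) gives $f_{n+1,m+1}\to F_{k+2}$. This proves (\ref{zero}). It also follows that $P\to0$ at every even vertex.

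\smallskip
{\it Step 2: an invariant sector.} We show that for every even quadrilateral
\begin{equation}\label{sector}
Q\ne0,\infty\quad\text{and}\quad|\arg Q|<\theta\qquad\text{for }0<\theta<\pi/2 .
\end{equation}
At the origin $\varphi=\kappa\theta$, so let $n+m>0$. We use induction on $\min(n,m)$. By (\ref{zero}), the statement holds for small $\theta$. Suppose that it first fails at some $\theta_*<\pi/2$.

If $nm=0$, then $P=0$. Otherwise, (\ref{QQ}) and the induction hypothesis show that $\Omega(P)$ avoids $[-\infty,0]$ for $\theta<\theta_*$. By Lemma \ref{slit}, $P$ then stays in $D$ and $|\Re(\alpha+\beta)|<2\theta$. In both cases $P$ is bounded and
\begin{equation}\label{G}
|\arg G_\pm|<\theta\qquad(0<\theta<\theta_*).
\end{equation}

Equation (\ref{flow}) can be written as
$$\frac{\sin\theta}{Q}\,\frac{dQ}{d\theta}=\frac{G_+}Q-G_-Q+i\kappa\sin\theta-2iP\cos\theta .$$
If $Q$ has a zero at $\theta_*$, the left side tends to infinity in the direction of the negative real axis as $\theta\uparrow\theta_*$. Then so does $G_+/Q$. This is impossible, because $|\arg(G_+/Q)|<2\theta_*<\pi$. A pole is excluded in the same way by $|\arg(G_-Q)|<2\theta_*$.

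Hence $\varphi=\pm\theta+i\tau$ at $\theta=\theta_*$, with $\tau$ real. Both (\ref{flow}) and (\ref{G}) are invariant under changing the signs of $\varphi$, $P$ and $\kappa$, so we may take the upper sign. As this is the first exit, $\Re(d\varphi/d\theta)\ge1$. Write $P=P_1+iP_2$. In the limit, (\ref{G}) gives
$$0\le2|P_1|\cos\theta\le(n+m-2|P_2|)\sin\theta .$$
The real part of (\ref{flow}) now yields
\begin{align*}
\Re\frac{d\varphi}{d\theta}&=\Re\kappa-(n+m)\cosh\tau+2P_1\cot\theta\,(\cosh\tau-1)+2P_2\sinh\tau\\
&\le\Re\kappa-(n+m)+2|P_2|\big(1-e^{-|\tau|}\big)\le\Re\kappa<1 .
\end{align*}
This contradiction proves (\ref{sector}).

\smallskip
{\it Step 3: $\theta=\pi/2$.} Now let $\gamma$ vary in the strip. For an even quadrilateral, the meromorphic function $Q(\gamma)$ satisfies $\Re Q\ge0$ on a dense set, and $Q(1)=1$. By the open mapping theorem it is holomorphic, with $\Re Q>0$ everywhere. Thus we may take $|\Re\varphi|<\pi/2$. Since $P=0$ at $\gamma=1$, (\ref{QQ}) and Lemma \ref{slit} show that, for $n,m\ge1$, we have $P\in D$ and $\alpha+\beta=\varphi+\varphi_{n-1,m-1}$ throughout the strip.

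Every odd quadrilateral has the form $(n-1,m)$ with $(n,m)$ even. By (\ref{star}), its corner ratio at $(n,m)$ is $ie^{i(\alpha-\varphi)}$, where $\alpha=0$ if $m=0$. If $m\ge1$, Lemma \ref{slit}(i) shows that $\Re(\alpha-\varphi)$ lies between $-\Re\varphi$ and $\Re\varphi_{n-1,m-1}$. In both cases the ratio lies in the upper half-plane.

Thus all corner ratios are holomorphic in $\gamma$ and have positive imaginary part. Starting from $u_{0,0}=1$, we see that all edges are holomorphic and non-zero. The map is therefore positive, hence regular, for every $\gamma$ in the strip, and it satisfies (\ref{cr}) and (\ref{con}). \qed

\section{Separatrix solutions and asymptotics}

From now on $\theta=\pi/2$. For real $0<\gamma<2$, the uniqueness of the immersed solution goes back to \cite{AB}, and linearization along diagonals was used in \cite{A3}. The estimates below hold uniformly over all diagonals and assume only positivity.

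\begin{theorem}\label{rigid}
Let $\gamma\notin2\mathbb Z$, and let $f$ be a positive solution of (\ref{cr}), (\ref{con}) with $f_{0,0}=0$, $f_{1,0}=1$ and arbitrary $f_{0,1}=w$. Then $0<\Re\gamma<2$, $w=e^{i\pi\gamma/2}$, and (\ref{as}) holds.
\end{theorem}

Number the points of a diagonal by $j=\min(n,m)$, and put $d=|n-m|$ and $p=p_j=n+m+1$.

\begin{lemma}\label{iter}
Let $x_j\ge0$ grow at most polynomially, and let $x_{-1}=0$, $k\ge0$. If
$$x_j\le\tfrac12\max(x_{j-1},x_j,x_{j+1})+Cp_j^{-k}\qquad(j\ge0),$$
then $x_j\le Cp_j^{-k}\sum_{l\ge0}2^{-l}(1+2l)^k$.
\end{lemma}

\pf Iterate the inequality, and use $p_j/p_i\le1+2l$ for $|i-j|\le l$. The remainder after $l$ iterations tends to zero by the growth assumption. \qed

\noindent{\it Proof of Theorem \ref{rigid}:} Write each corner ratio as $ie^{i\chi}$, with $\chi$ in the strip $\Sigma=\{|\Re\chi|<\pi/2\}$, and call $\chi$ the \emph{defect} of the corner. In particular, we take $\varphi\in\Sigma$. By (\ref{corners}), opposite corners of a quadrilateral have opposite defects. At an interior vertex the four defects add up to an element of $2\pi\mathbb Z$ of modulus less than $2\pi$, hence to zero. By (\ref{star}), the two defects at an even boundary vertex other than the origin also add up to zero.

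Consider an interior even vertex. By (\ref{star}), $P$ is off the cuts, and the two odd quadrilaterals have the defects $\alpha-\varphi$ and $\beta-\varphi$. Hence $\alpha+\beta=\varphi_j+\varphi_{j-1}$. We claim that $P\in D$. This is clear if $\Re P=0$. Otherwise, by Lemma \ref{slit}, one of the points $P$ and $-nm/P$ lies in $D$, and its real part has the sign of $\Re(\varphi_j+\varphi_{j-1})$. This is the sign of $\Re P$, so that point is $P$.

\smallskip
{\it Step 1: distant diagonals.} Let $\nu(\varphi)=\artanh|\tan(\varphi/2)|$. This is the distance from $0$ in the hyperbolic metric $|d\varphi|/(2\cos\Re\varphi)$ of $\Sigma$. On an even diagonal put $\nu_j=\nu(\varphi_j)$, $\nu_{-1}=0$ and $M_j=\max(\nu_{j-1},\nu_j,\nu_{j+1})$.

By Lemma \ref{slit}(ii), $P_j$ is a holomorphic function of the point $(\tan\frac{\varphi_j}2,\tan\frac{\varphi_{j-1}}2)$ of the unit bidisc. It is bounded by $\sqrt{nm}$ and vanishes at the centre. The Schwarz lemma gives
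\begin{equation}\label{schwarz}
|P_j|\le\sqrt{nm}\,\tanh\max(\nu_{j-1},\nu_j).
\end{equation}
By the Cauchy--Schwarz inequality, $\sqrt{nm}+\sqrt{(n+1)(m+1)}\le\sqrt{p^2-d^2}$. Therefore $t=(P_j+P_{j+1})/p$ satisfies
$$|t|\le\sqrt{1-d^2/p^2}\,\tanh M_j .$$
Equation (\ref{PP}) can be solved in the form
\begin{equation}\label{solve}
\varphi_j=\arctan t+\delta,\qquad \sin\delta=\frac{\kappa}{p\sqrt{1+t^2}},
\end{equation}
where $|\Re\arctan t|<\pi/4$ and $|\Re\delta|<3\pi/4$.

Let $d\ge10|\kappa|+1$. Then $|\sin\delta|\le|\kappa|/d\le\frac1{10}$, so $|\delta|\le2|\sin\delta|\le\frac15$. The segment from $\arctan t$ to $\varphi_j$ lies in $|\Re\varphi|<\pi/3$, where the density of the metric is at most $1$. Also,
$$\Big|\tan\frac{\arctan t}2\Big|=\frac{|t|}{|1+\sqrt{1+t^2}|}\le\frac{|t|}{1+\sqrt{1-|t|^2}}=\tanh\frac{\artanh|t|}2 .$$
Consequently
\begin{equation}\label{contr}
\nu_j\le\tfrac12\artanh|t|+|\delta|\le\tfrac12M_j+|\delta| .
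\end{equation}
The first inequality shows that $\nu_j=O(\log p)$. The second, with Lemma \ref{iter} for $k=0$, then gives $\nu_j\le\frac25$. Hence $|t|<\frac12$ and $|\delta|\le4|\kappa|/p$. Lemma \ref{iter} for $k=1$ and (\ref{schwarz}) now give
\begin{equation}\label{decay}
\varphi=O(1/p),\qquad P=O(1),
\end{equation}
uniformly in $d\ge10|\kappa|+1$.

\smallskip
{\it Step 2: the remaining diagonals.} Let $d\ge0$ be even, and suppose that (\ref{decay}) holds on the diagonal $n-m=d+2$. By (\ref{star}) and (\ref{corners}), $\varphi_{n-1,m}=O(1/p)$ for the adjacent odd quadrilaterals. Equation (\ref{anti}) shows that $P$ is bounded on the diagonal $n-m=d$. Then (\ref{solve}) gives $\varphi=O(1/p)$ there. The case $n<m$ is symmetric. After finitely many steps, (\ref{decay}) holds uniformly for all even $(n,m)$.

\smallskip
{\it Step 3: the leading term.} Put
$$\mu=\frac{nm}{2(n+m)},\qquad\varphi^\circ=\kappa\,\frac{n+m}{n^2+m^2},$$
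with both equal to $0$ at the origin. Equation (\ref{QQ}) reads $(n+m)P_j=(nm-P_j^2)\tan\frac{\varphi_j+\varphi_{j-1}}2$. By (\ref{decay}), the Painlev\'e system therefore takes the form
$$P_j=\mu_j(\varphi_j+\varphi_{j-1})+O(p^{-2}),\qquad p\varphi_j=\kappa+P_j+P_{j+1}+O(p^{-2}).$$
Away from the origin, $(n+m)\varphi^\circ=\kappa+4\mu\varphi^\circ$. Also $\mu_{j+1}-\mu_j=O(1)$ and $\varphi^\circ_{j+1}-\varphi^\circ_j=O(p^{-2})$. So the bounded sequence $\psi=\varphi-\varphi^\circ$ satisfies
$$p\psi_j=\mu_j(\psi_j+\psi_{j-1})+\mu_{j+1}(\psi_j+\psi_{j+1})+O(1/p).$$
Since $\mu_j+\mu_{j+1}\le p/4$, Lemma \ref{iter} applies with $k=2$. We obtain, uniformly for even $(n,m)$,
\begin{equation}\label{lead}
\varphi=\kappa\,\frac{n+m}{n^2+m^2}+O(p^{-2}),\qquad 2P+\kappa-(n+m)\varphi=O(1/p).
\end{equation}

\smallskip
{\it Step 4: the exponent.} Let $k>0$ be even. Add the defects at the even corners of all quadrilaterals with $n+m<k$. The two even corners of a quadrilateral are opposite, so the total is zero. Now group the terms by vertices. The origin contributes $\varphi_{0,0}$, a vertex with $n+m=k$ contributes $-\varphi_{n,m}$, and every other vertex contributes zero. Letting $k\to\infty$ and using (\ref{lead}), we find
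$$\varphi_{0,0}=\lim_{k\to\infty}\sum_{n+m=k}\varphi_{n,m}=\kappa\int_0^1\frac{dx}{x^2+(1-x)^2}=\frac{\pi\kappa}2 .$$
Since $\varphi_{0,0}\in\Sigma$, we get $|\Re\kappa|<1$. Moreover, $w=ie^{i\varphi_{0,0}}=e^{i\pi\gamma/2}$.

\smallskip
{\it Step 5: the map.} Let $(n,m)$ be even, $\zeta=n+im$ and $\sigma=(1+i)/2$. The constraint gives $\gamma f=uW$ with $W=n+iP+y(m-iP)$. Since $y=i-\varphi+O(p^{-2})$,
$$W=\zeta+2\sigma P-m\varphi+O(1/p),\qquad y-1=(i-1)(1+\sigma\varphi)+O(p^{-2}).$$
Using $m+\sigma\zeta=\sigma(n+m)$ and (\ref{lead}), we obtain
$$\frac{W+\gamma(1+y)/2}{1+\sigma\varphi}=\zeta+\sigma+\sigma\big(2P+\kappa-(n+m)\varphi\big)+O(1/p)=\zeta+\sigma+O(1/p).$$
Hence
$$\log\frac{f_{n,m+1}}{f_{n+1,m}}=\log\frac{W+\gamma y}{W+\gamma}=\frac{\gamma(i-1)}{\zeta+\sigma}+O(p^{-3})=\gamma\log\frac{\zeta+i}{\zeta+1}+O(p^{-3}).$$
So along an odd antidiagonal, which has $O(p)$ points, $f_{n,m}/(n+im)^\gamma$ is constant up to a factor $1+O(p^{-2})$. At the end point on the axis, (\ref{axis}) and Stirling's formula give
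$$F_{2l+1}=\frac{\Gamma(1-s)\,\Gamma(l+1+s)}{\Gamma(1+s)\,\Gamma(l+1-s)}=\frac{\Gamma(1-s)}{\Gamma(1+s)}\Big(l+\frac12\Big)^\gamma\big(1+O(l^{-2})\big).$$
This proves (\ref{as}) at odd vertices. At even vertices it follows from
$$\frac{f_{n,m}}{f_{n+1,m}}=\frac W{W+\gamma}=\Big(\frac\zeta{\zeta+1}\Big)^\gamma\big(1+O(p^{-2})\big).$$
\qed

\noindent{\it Proof of Theorems \ref{main} and \ref{asym}:} Let $0<\Re\gamma<2$. By Theorem \ref{pos}, $Z^\gamma$ is positive and hence an immersion. Theorem \ref{rigid} gives (\ref{as}). Theorem \ref{geom} and the symmetry $\gamma\to\bar\gamma$ then give (b) and (c).

Conversely, let $Z^\gamma$ be an immersion. Then $\gamma\notin2\mathbb Z$, and either $Z^\gamma$ or its complex conjugate is a positive solution, with exponent $\gamma$ or $\bar\gamma$ respectively. Theorem \ref{rigid} gives $0<\Re\gamma<2$. \qed

\section{Concluding remarks}

For $\Re\gamma>0$ the smooth map $z^\gamma$ is injective on the open quadrant exactly when $|\gamma-2|\le2$, that is, when $\ell\ge0$. The discrete condition (\ref{one}) is strictly stronger. Indeed, $h(\Delta)\ge h(\omega_1)>0$, while $\ell$ vanishes on the circle $|\gamma-2|=2$. So just inside this circle $z^\gamma$ is injective but $Z^\gamma$ is not embedded.

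On the line $\Re\gamma=1$, Theorem \ref{main}(c) shows that the maps underlying the circle patterns of \cite{AHKM} are embedded for $|\Im\gamma|\le\sqrt{3/2}$ and not embedded for $|\Im\gamma|\ge\sqrt3$. Part (b) decides the remaining cases.

The angle $\theta$ served here only as a deformation parameter. For $\theta\ne\pi/2$ the quadrilaterals are not inscribed in circles and need not be convex. The corresponding questions for complex exponents in the settings of \cite{A2,Bu} are not settled by this paper.

\end{document}
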